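# INSTABILITY OF DARK AND ALGEBRAIC SPIKES IN THE REDUCED MAXWELL-DUFFING MODEL

Claude

*Autonomous unpublished manuscript*

ABSTRACT

The stability of electromagnetic spikes on a nonzero background is studied analytically for the reduced Maxwell-Duffing equations. Simulations have suggested that these pulses are stable. We prove that on every nonzero background the algebraic soliton has infinitely many unstable eigenvalues, which accumulate geometrically with the universal ratio $\exp(-4\pi/\sqrt{15})$. A dark spike with small decay rate $k$ has at least $(\sqrt{15}/\pi)\ln(1/k)-O(1)$ unstable eigenvalues. For weak fields we find a sharp stability boundary: bright spikes and narrow dark spikes are spectrally stable, while broader dark spikes are unstable outside a discrete set of amplitudes. Every spectrally unstable spike is also nonlinearly unstable.

PACS: 42.65.Tg

Keywords: extremely short pulses, Duffing model, dark spike, algebraic soliton, oscillatory instability.

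## 1. INTRODUCTION

A pulse shorter than an optical cycle cannot be described by an envelope. In a dilute non-resonant medium one can instead couple a unidirectional wave equation to anharmonic oscillators. For cubic anharmonicity this gives the reduced Maxwell-Duffing (RMD) equations, for which Kazantseva, Maimistov and Caputo [1] found bright, dark and algebraic pulses on a constant electric background. From simulations they concluded that the steady state pulses are stable. The same conclusion had been drawn for a quadratic-cubic medium [2]. Further exact solutions are known for the bidirectional and the reduced models [3,4], but we know of no rigorous stability result for the pulses on a background. In the integrable modified Korteweg-de Vries (mKdV) equation, a perturbation turns the algebraic soliton into an ordinary soliton or a breather [5]. That effect involves no exponentially growing mode.

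Two known mechanisms suggest that the RMD model behaves differently. An attractive inverse-square potential has a geometric sequence of levels [6,7], which become complex if its core does not conserve flux [8]. Also, a trapped mode can grow by emitting waves whose energy has the opposite sign [9,10]. The difficulty is to control the core of the pulse, where the coupling to radiation may be strong, or small beyond all orders. We do this by continuing the linearized equations to the complex poles of the pulse, an idea familiar from [11,12], and using a positivity property on the imaginary axis. We also use the Evans function and its long-wave limit in the manner of [13,14].

The purpose of this paper is to replace the numerical stability claim of [1] by theorems, and to show that it fails on every nonzero background. The pulses are recalled in section 2 and the linearized problem is set up in section 3. Section 4 analyzes a threshold of its continuous spectrum. Instability on an arbitrary background is proved in section 5 (Theorem 1), the weak-field stability boundary in section 6 (Theorem 2), and nonlinear instability in section 7 (Theorem 3).

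## 2. THE MODEL AND ITS STEADY STATE PULSES

The RMD equations for the field $e$ and the oscillator displacement $q$ are

$$e_t=-q_x,\qquad q_{xx}+q+2\mu q^3=e,\qquad \mu>0. \tag{1}$$

Here $t$ is the propagation distance and $x$ is the retarded time. Take a background $q_0>0$, $e_0=q_0+2\mu q_0^3$, and put

$$\omega^2=1+6\mu q_0^2,\qquad q=q_0+\omega\mu^{-1/2}f,\qquad e=e_0+\omega^3\mu^{-1/2}u,\qquad b=\sqrt\mu\,q_0/\omega .$$

With $\omega x$ and $t/\omega$ renamed $x$ and $t$, we obtain

$$u_t=-f_x,\qquad f_{xx}+f+6bf^2+2f^3=u. \tag{2}$$

We allow any $b>0$, so that the model of [2] is covered too.

The spikes of [1] are $f=F(\eta)$, $u=\alpha F(\eta)$, where $\eta=x-t/\alpha$, $\alpha=1+k^2$, $k>0$ and

$$F=\frac{k^2}{2b\pm\sqrt{k^2+4b^2}\,\cosh k\eta}. \tag{3}$$

The upper sign gives a bright spike and the lower sign a dark one. As $k\to0$ the dark spike tends to the algebraic soliton $F=-4b/(1+4b^2\eta^2)$, to which we assign $k=0$.

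The pulse enters the linearized equations through $U=12bF+6F^2$. Define $\theta\in(0,\pi)$ by $\cos\theta=\mp2b/\sqrt{k^2+4b^2}$. Bright spikes have $\theta>\pi/2$, and dark spikes have $\tan\theta=k/2b$. Then $U=k^2W_\theta(k\eta)$, where

$$W_\theta(\zeta)=6\,\frac{1-\cos\theta\cosh\zeta}{(\cosh\zeta-\cos\theta)^2}=-\frac32\sum_\pm\sinh^{-2}\frac{\zeta\pm i\theta}{2}. \tag{4}$$

We also need the rational potentials

$$U_1=-\frac{6}{(\eta-il)^2},\qquad U_2=-\frac{6}{(\eta-il)^2}-\frac{6}{(\eta+il)^2},\qquad l>0. \tag{5}$$

The algebraic soliton has $U=U_2$ with $l=1/2b$.

## 3. THE LINEARIZED EQUATIONS AND THEIR INTEGRALS

**3.1 The eigenvalue problem**

Substituting $f=F+e^{\sigma t/\alpha}v(\eta)$ and $u=\alpha F+e^{\sigma t/\alpha}(\alpha v-w)$ into (2) and linearizing gives

$$v''=(k^2-U)v-w,\qquad w'=\sigma(w-\alpha v). \tag{6}$$

We write $X=(v,w)$ for a solution. A number $\sigma$ with $\operatorname{Re}\sigma>0$ is an *unstable eigenvalue* if (6) has a nonzero solution that decays at both ends. These eigenvalues are symmetric about the real axis. A pulse without them is *spectrally stable*.

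For $U=0$ the exponents of (6) are the roots $p_j$ of

$$P(p)=p^3-\sigma p^2-k^2p-\sigma,$$

that is, $\sigma=p-\alpha/(p+p^{-1})$. No root is imaginary when $\operatorname{Re}\sigma>0$. For $\sigma>0$ one root exceeds $\sigma$, and the other two have a negative sum and a positive product. Hence throughout the right half-plane

$$\operatorname{Re}p_1>\operatorname{Re}\sigma>0>\operatorname{Re}p_{2,3}. \tag{7}$$

The substitution $(v,v',w)=\sum_ja_j\,(1,p_j,k^2-p_j^2)$ turns (6) into

$$a_j'=p_ja_j-r_jUv,\qquad r_j=(p_j-\sigma)/P'(p_j). \tag{8}$$

Whenever $\operatorname{Re}p_1>\operatorname{Re}p_{2,3}$, the *Jost solution* $J$ is defined by $v=e^{p_1\eta}M$ and

$$M(\eta)=1-\int_{-\infty}^\eta g(\eta-\eta')\,UM\,d\eta',\qquad g(\eta)=\sum_jr_je^{(p_j-p_1)\eta}. \tag{9}$$

The kernel is bounded and remains regular when $p_2=p_3$. Thus $J$ is analytic in $\sigma$, and so is

$$T(\sigma)=M(+\infty)=1-r_1\int_{-\infty}^\infty UM\,d\eta .$$

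By (7) and the asymptotic theory of linear systems [15], the unstable eigenvalues are exactly the zeros of $T$ in $\operatorname{Re}\sigma>0$.

**3.2 Integrals**

For even $U$, differentiation shows that the symmetric bilinear form

$$B(X_1,X_2)=w_1(\eta)w_2(-\eta)+\alpha\sigma\left[v_1'(\eta)v_2(-\eta)+v_1(\eta)v_2'(-\eta)\right] \tag{10}$$

does not depend on $\eta$. Letting $\eta\to\infty$ gives $B(J,J)=(p_1^2-k^2)P'(p_1)T$. The unstable eigenvalues are therefore also the zeros of $B(J,J)$.

For real $U$, equations (6) give the flux identity

$$I'=\frac{2\operatorname{Re}\sigma}{|\sigma|^2}\operatorname{Im}(\bar ww'),\qquad I=\frac{\operatorname{Im}\sigma}{|\sigma|^2}|w|^2-2\alpha\operatorname{Im}(\bar vv'). \tag{11}$$

All our potentials are real on the imaginary axis. Hence, for imaginary $\sigma$, the map $X^*(\eta)=\overline{X(-\bar\eta)}$ takes solutions to solutions. If $U$ is also even, we have the Hermitian form

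$$H(X)=B(X,X^*)=I\operatorname{Im}\sigma .$$

**3.3 The threshold**

At $k=0$ the polynomial $P$ has multiple roots only for $\sigma=0$ and $\sigma=\pm is$, where

$$s=3\sqrt3/2 .$$

At $\sigma=is$ we have $p_1=p_2=i\sqrt3$ and $p_3=-i\sqrt3/2$. Nearby, write $p_{1,2}=m\pm\kappa$. The function $\kappa^2$ is analytic in $(\sigma,k^2)$ and is real for imaginary $\sigma$. At $k=0$,

$$\sigma=is\left(1-\kappa^2/2+O(\kappa^4)\right). \tag{12}$$

Thus for small $k$ we may use $\kappa$ as the spectral parameter, and $\operatorname{Re}\sigma>0$ corresponds exactly to $0<\arg\kappa<\pi/2$.

The variables $(\psi,\chi,\phi)=e^{-m\eta}\big(a_1+a_2,\ \kappa(a_1-a_2),\ a_3\big)$ remain regular at $\kappa=0$. They satisfy

$$\psi'=\chi+r_3U(\psi+\phi),\qquad \chi'=\kappa^2\psi+\beta U(\psi+\phi),\qquad \phi'=d\phi-r_3U(\psi+\phi). \tag{13}$$

Here $\beta=\kappa(r_2-r_1)$ and $d=p_3-m$ differ from $1/3$ and $-is$ by $O(k^2+|\kappa|^2)$.

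## 4. SOLUTIONS NEAR THE THRESHOLD

**4.1 Matching the tail to the core**

The tail of $U_j$ is $-6j/\eta^2$, where $j=1,2$. Put $\xi=-\eta$ and $\nu=\sqrt{2j-1/4}$, so that $\xi^{1/2\pm i\nu}$ solve $\psi''=-2j\psi/\xi^2$. Introduce $Z=(Z_+,Z_-,\phi)$ by

$$\psi=\sum_\pm Z_\pm\,\xi^{1/2\pm i\nu},\qquad \chi=-\sum_\pm\left(\tfrac12\pm i\nu\right)Z_\pm\,\xi^{-1/2\pm i\nu}. \tag{14}$$

For $|\xi|\ge1$, system (13) becomes

$$Z'=\left[\operatorname{diag}(0,0,d)+R\right]Z,\qquad \|R\|\le C\left(|\xi|\,\big|\kappa^2+\beta U+2j\xi^{-2}\big|+|\xi|^{1/2}|U|\right). \tag{15}$$

By the *threshold equation* we mean (6) with $k=0$, $\sigma=is$ and $U=U_j$. For it, $R=O(|\xi|^{-3/2})$ and $d$ is imaginary. Iteration along horizontal rays from $-\infty$ gives unique solutions $Y_+$ and $Y_-$ with $Z\to(1,0,0)$ and $Z\to(0,1,0)$. These limits hold uniformly as $\eta\to\infty$ in the closed second quadrant. Let $V$ be the plane spanned by $Y_\pm$.

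Now consider a sequence of problems (6) with a parameter $\varepsilon\to0$ such that

$$k=O(\varepsilon),\qquad \kappa/\varepsilon\to\lambda,\quad \operatorname{Re}\lambda>0,\qquad \varepsilon^{i\nu}\to e^{i\varphi}.$$

Suppose that the potentials, which may be complex, have these properties on $\eta\le0$:

(a) $|U|\le C(1+|\eta|)^{-2}$, and $U\to U_j$ pointwise;

(b) $|U+6j\eta^{-2}|\le C(|\eta|^{-3}+\varepsilon^2)$ for $\eta\le-1$;

(c) $\varepsilon^{-2}U(\zeta/\varepsilon)\to W(\zeta)$ for each $\zeta<0$.

Let $\Psi$ be the solution of

$$\Psi''=(\lambda^2+W/3)\Psi,\qquad \Psi\sim e^{\lambda\zeta}\quad(\zeta\to-\infty). \tag{16}$$

Decompose $(\Psi,\Psi')$ at $\zeta=-\delta$ as in (14), with coefficients $\Psi_\pm(\delta)$. Since $W+6j\zeta^{-2}$ is bounded, these have limits $\Psi_\pm$ as $\delta\to0$. We follow $J$ through three regions.

On $\varepsilon\eta\le-\delta$, write (13) as Volterra equations in $\zeta=\varepsilon\eta$ for $e^{-\kappa\eta}(\psi,\chi/\varepsilon,\phi/\varepsilon)$. The kernels are bounded by $C\zeta^{-2}$, because $\operatorname{Re}d=O(\varepsilon^2)$. Hence $\phi=O(\varepsilon)$, and $(\psi,\chi/\varepsilon)\to(\Psi,\Psi')$ by dominated convergence. At $\eta=-\delta/\varepsilon$ this gives

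$$\varepsilon^{-1/2}Z\to\left(e^{i\varphi}\Psi_+(\delta),\ e^{-i\varphi}\Psi_-(\delta),\ 0\right).$$

On $-\delta/\varepsilon\le\eta\le-L$, properties (a) and (b) give $\int\|R\|\,d\eta\le C(L^{-1/2}+\delta^2)$, and $|e^{\pm d\eta}|$ is bounded. Apply Gronwall's inequality and let $\varepsilon\to0$, then $\delta\to0$. Every limit point of $\varepsilon^{-1/2}Z(-L)$ lies within $CL^{-1/2}$ of $(e^{i\varphi}\Psi_+,e^{-i\varphi}\Psi_-,0)$.

On bounded intervals the coefficients of (6) converge. So every subsequential limit of $\varepsilon^{-1/2}J$ solves the threshold equation, and letting $L\to\infty$ identifies it. We have proved:

**Lemma 1.** *Under these assumptions, locally uniformly on $\eta\le0$ and together with first derivatives,*

$$\varepsilon^{-1/2}J\to e^{i\varphi}\Psi_+Y_++e^{-i\varphi}\Psi_-Y_- .$$

**4.2 Continuation around the pole**

On the imaginary axis $\eta=iy$, with a dot for $d/dy$, the threshold equation is real:

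$$\ddot v=U_j(iy)\,v+w,\qquad \dot w=s(v-w),\qquad U_j(iy)>0. \tag{17}$$

All off-diagonal coefficients of the system for $(v,\dot v,w)$ are nonnegative. Therefore *the cone $v,\dot v,w\ge0$ is preserved as $y$ increases*, on any interval free of poles. A nonzero solution in this cone at some $y>l$ cannot decay as $y\to\infty$.

We continue solutions to the ray $y>l$ through the left half-plane, and denote complex conjugation on that ray by $X^\dagger$. For $X=A_+Y_++A_-Y_-$, formula (14) gives

$$v=e^{-\sqrt3\,y}\,y^{1/2}\left(C_+y^{i\nu}+C_-y^{-i\nu}+o(1)\right),\qquad C_\pm=e^{-i\pi/4\pm\pi\nu/2}A_\pm . \tag{18}$$

The functions $\dot v$ and $w$ are also $O(y^{1/2}e^{-\sqrt3y})$. A fundamental determinant of (17) is proportional to $e^{-sy}$, and $s<3\sqrt3$, so no third independent solution decays this fast. Hence $V^\dagger=V$, and $\dagger$ acts by $(C_+,C_-)\mapsto(\bar C_-,\bar C_+)$.

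The point $z=y-l=0$ is a regular singular point with exponents $-2,2,3$. Substitution gives a Frobenius basis with real coefficients:

$$\begin{aligned}
X_0:&\quad v=z^{-2}+O(1), && w=-s/z+s^2\ln z+O(1),\\
X_1:&\quad v=-\tfrac14z^2-\tfrac s5z^3\ln z+\dots, && w=1-sz+\dots,\\
X_2:&\quad v=z^3+\dots, && w=\tfrac s4z^4+\dots
\end{aligned}$$

The operator $\mathsf N=\partial/\partial(\ln z)$ acts on solutions by

$$\mathsf NX_0=s^2X_1+\mathrm{const}\cdot X_2,\qquad \mathsf NX_1=-\tfrac s5X_2,\qquad \mathsf NX_2=0 .$$

Passing the pole on the left gives $\ln z=\ln|z|+i\pi$ below it. The map $*$ is complex conjugation there, so

$$X^*=e^{-2\pi i\mathsf N}X^\dagger . \tag{19}$$

The solution $X_2$ lies in the positive cone, so $X_2\notin V$. As $V$ has codimension one, it contains a nonzero $E_0=E_0^\dagger$ with $E_1=\mathsf NE_0\in V$. The $X_0$-component of $E_0$ is nonzero, since otherwise $E_0$ or $E_1$ would be a nonzero multiple of $X_2$. Normalize this component to $1$. Then $E_0,E_1$ is a basis of $V$, and (19) shows that

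$$\rho=E_0-i\pi E_1\ \text{ satisfies }\ \rho^*=\rho,\qquad\text{while}\qquad E_1^*=E_1-2\pi i\,\mathsf NE_1\notin V. \tag{20}$$

Let $v_0,v_1$ be the first components of $E_0,E_1$. For $\rho$ we have $\operatorname{Im}(\bar v\dot v)=\pi(v_1\dot v_0-v_0\dot v_1)$, which behaves as $\pi s^2/z$ when $z\to0^+$. This quantity never vanishes on $y>l$. Otherwise a nonzero real element of $V$ would have $v=\dot v=0$ at some point and would lie, up to sign, in the positive cone.

Thus $\arg v$ increases along the ray, and (18) excludes $|C_+|<|C_-|$. Equality is excluded because $\rho$ and $\rho^\dagger$ are independent. We obtain:

**Lemma 2.** *For $j=1,2$ and every $l>0$ we have $V^*\ne V$. The solution $\rho=\rho^*\in V$ has $\vartheta=|C_-/C_+|<1$.*

**4.3 A null vector of the bilinear form**

Now let $j=2$, so that $U$ is real and even. Put $\Lambda=e^{\pi\nu}=e^{\pi\sqrt{15}/2}>400$. At the threshold,

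$$(v,v',w)=e^{i\sqrt3\eta}\left(\psi+\phi,\ \ i\sqrt3\,\psi+\chi-\tfrac{i\sqrt3}2\phi,\ \ 3\psi-2i\sqrt3\,\chi+\tfrac34\phi\right).$$

Consequently $H=12|\chi|^2+9\sqrt3\operatorname{Im}(\bar\psi\chi)+\frac{81}{16}|\phi|^2$. Letting $\eta\to-\infty$, we find on $V$

$$H=9\sqrt3\,\nu\left(|A_-|^2-|A_+|^2\right)=9\sqrt3\,\nu\left(\Lambda|C_-|^2-\Lambda^{-1}|C_+|^2\right). \tag{21}$$

Rescale $\rho$ by a positive factor so that $9\sqrt3\,\nu|C_+|^2=1$, and set

$$h_0=B(\rho,\rho),\qquad h_1=B(\rho^\dagger,\rho),\qquad h_2=B(\rho^\dagger,\rho^\dagger),\qquad h_3=H(\rho^\dagger).$$

Since $\rho=\rho^*$, formula (21) and its polarization give

$$h_0=\Lambda\vartheta^2-\Lambda^{-1},\qquad |h_1|=(\Lambda-\Lambda^{-1})\vartheta,\qquad h_3=\Lambda-\Lambda^{-1}\vartheta^2 . \tag{22}$$

The remaining number $h_2$ is controlled by the lower pole. On the real space of solutions with $X=X^*$, the form is $B(X,X)=(w^2+2sv\dot v)|_{y=0}$, with signature $(+,+,-)$. Let $X_-$ be the solution with $v\sim(y+l)^3$ at $y=-l$. It stays in the positive cone on $(-l,l)$, so $B(X_-,X_-)>0$. Letting $\eta\to-il$ in (10) shows that $X_-$ is $B$-orthogonal to $X_1$ and $X_2$.

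Write $E_1=S_1+iS_2$ with $S_{1,2}$ fixed by $*$. By (20), $S_1$ and $S_2$ span the same plane as $X_1$ and $X_2$. This is the orthogonal complement of a positive vector, so the Gram determinant of $S_1,S_2$ is negative. Equivalently, $|B(E_1,E_1)|>|H(E_1)|$. Since $\rho^\dagger-\rho$ is a multiple of $E_1$,

$$|h_2-2h_1+h_0|>h_3-2\operatorname{Re}h_1+h_0 . \tag{23}$$

Consider the polynomial

$$B(\rho^\dagger+\tau\rho,\ \rho^\dagger+\tau\rho)=h_0\tau^2+2h_1\tau+h_2 .$$

It is not constant, by (22). Suppose that all its roots satisfy $|\tau|\le1$.

If $h_0>0$, this requires $|h_1|\le h_0$. But (22) gives $|h_1|-h_0=(1-\vartheta)(\Lambda\vartheta+\Lambda^{-1})>0$.

If $h_0\le0$, then $\vartheta\le\Lambda^{-1}$, so $|h_0|<1$, $|h_1|<1$ and $h_3>\Lambda-1$. The assumption on the roots gives $|h_2|<2$, whether or not $h_0=0$. Then (23) implies $5>\Lambda-4$, which is false.

Hence there is a root with $|\tau|>1$. For $X=\rho^\dagger+\tau\rho$, the quantity $|C_+|^2-|C_-|^2$ equals $|\tau|^2-1$ times its value for $\rho$. It is therefore positive by Lemma 2.

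Moreover, $X$ and $X^*$ are independent, since $V\cap V^*$ is the line of $\rho$. As $B(X,X)=0$, the real and imaginary parts of $X$ with respect to $*$ span a plane with Gram matrix $\frac12H(X)$ times the identity. A form of signature $(+,+,-)$ has no nonpositive plane, so $H(X)>0$. With (18) and (21), these two inequalities give:

**Lemma 3.** *Let $j=2$. For every $l>0$ the form $B$ is not identically zero on $V$, and it has a null vector $A_+Y_++A_-Y_-$ with*

$$e^{-\pi\nu}<|A_+/A_-|<1 . \tag{24}$$

## 5. INSTABILITY ON AN ARBITRARY BACKGROUND

Fix $b>0$ and consider the algebraic soliton and the dark spikes. The function $\sinh^{-2}z-z^{-2}$ is bounded for $|\operatorname{Im}z|\le\pi/2$, and $|\sinh z|\ge|\operatorname{Re}z|$. Hence (4) gives, on the real axis,

$$U=-6\sum_\pm(\eta\pm i\theta/k)^{-2}+O(k^2),\qquad |U|\le12/\eta^2,$$

where $\theta/k\to1/2b$ as $k\to0$. If $k/\varepsilon\to0$, properties (a)–(c) hold with $j=2$ and $W=-12/\zeta^2$. They also hold for $k=0$.

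The solution of (16) is then $\Psi=(2\lambda|\zeta|/\pi)^{1/2}K_{i\nu}(\lambda|\zeta|)$, where $K_{i\nu}$ is the Macdonald function and $\nu=\sqrt{15}/2$. Its expansion at zero gives

$$\Psi_\pm=(\lambda/2\pi)^{1/2}\,\Gamma(\mp i\nu)\,(\lambda/2)^{\pm i\nu}.$$

Take $\varepsilon_n=e^{-\pi n/\nu}$, so that $\varepsilon_n^{\pm i\nu}=(-1)^n$, and put $\kappa=\varepsilon_n\lambda$. Lemma 1 applies along every sequence with $n\to\infty$ of fixed parity, $k/\varepsilon_n\to0$ and $\lambda$ convergent in the quadrant $0<\arg\lambda<\pi/2$. Therefore, locally uniformly in this quadrant,

$$\varepsilon_n^{-1}B(J,J)\to B(\Psi_+Y_++\Psi_-Y_-,\ \Psi_+Y_++\Psi_-Y_-). \tag{25}$$

The ratio $\Psi_+/\Psi_-$ is $\lambda^{2i\nu}$ times a constant of modulus one, so it maps the quadrant onto the annulus (24). By Lemma 3 the limit in (25) has an isolated zero $\lambda_0$ in the quadrant.

By Hurwitz's theorem, any small disc about $\lambda_0$ contains a zero of $B(J,J)$ whenever $n\ge n_0$ and $k\le\delta_0\varepsilon_n$, for suitable $n_0$ and $\delta_0>0$. Different $n$ give different values of $\kappa$, and hence different unstable eigenvalues. Using (12) and counting the complex conjugates, we arrive at the main result.

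**Theorem 1.** *Let $b>0$ be arbitrary. The algebraic soliton has infinitely many unstable eigenvalues $\sigma_n,\bar\sigma_n$, with*

$$\sigma_n=\frac{3\sqrt3}{2}\,i+\big(c+o(1)\big)\,e^{-4\pi n/\sqrt{15}},\qquad c=c(b),\quad \operatorname{Re}c>0 .$$

*Every dark spike with sufficiently small $k$ is unstable, and it has at least $(\sqrt{15}/\pi)\ln(1/k)-C(b)$ unstable eigenvalues.*

## 6. THE STABILITY BOUNDARY IN WEAK FIELDS

We now keep the shape $\theta$ fixed and let $k\to0$. Both the pulse and the background $b=\frac k2|\cot\theta|$ are then small.

**6.1 The critical shape**

Let $\mathcal H_\theta=-\partial_\zeta^2+W_\theta/3$. With $\Psi$ defined by (16) for $W=W_\theta$, its Jost function is

$$D_\theta(\lambda)=2\lambda+\tfrac13\int W_\theta\, e^{-\lambda\zeta}\,\Psi\,d\zeta .$$

In $\operatorname{Re}\lambda\ge0$, $\lambda\neq0$, its zeros are real and simple, and they correspond to the eigenvalues $-\lambda^2$. It vanishes at $\lambda=0$ exactly when $\mathcal H_\theta\Psi=0$ has a nonzero bounded solution [16]. Let $\theta_*$ be the supremum of the $\theta\in(0,\pi]$ for which $D_\theta$ has a zero in $\operatorname{Re}\lambda\ge0$. For $\theta\ge\pi/2$ there is none, because $W_\theta>0$.

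We show that *$\mathcal H_\theta$ has a negative eigenvalue for every $\theta<\theta_*$*. For a bounded function $G$ on the half-line, integration by parts gives

$$Q_\theta[G]=\int_0^\infty\!\left(G'^2+\tfrac13W_\theta G^2\right)d\zeta=2G(\infty)^2+\int_0^\infty\!\left(G'^2-\frac{2\sinh\zeta\;(G^2)'}{\cosh\zeta-\cos\theta}\right)d\zeta .$$

If $Q_\theta[G]<0$, even extension and a distant cutoff produce a negative eigenvalue. If $G^2$ is nondecreasing and not constant, $Q_\theta[G]$ strictly increases with $\theta$.

Suppose that $D_{\theta_0}$ has a zero. Let $G_0$ be the even solution of $\mathcal H_{\theta_0}G_0=0$ with $G_0(0)=1$. It increases for small $\zeta>0$. There are two cases.

If $G_0'$ has a first positive zero $\zeta_1$, then $W_{\theta_0}<0$ beyond $\zeta_1$, since $W_{\theta_0}$ changes sign only once. So $G=G_0(\min(\zeta,\zeta_1))$ has $Q_{\theta_0}[G]\le0$.

Otherwise $G_0$ is positive and increasing. Then there is no negative eigenvalue, and the odd solution $G_0\int_0^\zeta G_0^{-2}$ is unbounded. So $G=G_0$ must be bounded, and $Q_{\theta_0}[G]=0$.

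In both cases $Q_\theta[G]<0$ for all $\theta<\theta_0$, which proves the claim.

Two trial functions locate $\theta_*$. First,

$$Q_\theta[\tanh(\zeta/2)]=\frac73-\frac{4}{\cos^2(\theta/2)}\left(1-\frac{\pi-\theta}{2}\tan\frac\theta2\right),$$

which is less than $-0.06$ at $\theta=\pi/4$. Second, for $G=\exp(-\frac65\operatorname{sech}\zeta)$ and $y=\cosh\zeta-1$,

$$50(y+1)^4(y+\tfrac12)^2\,\frac{\mathcal H_{\pi/3}G}{G}=y(10y^4-52y^2+69)+9y^2(y-\tfrac12)^2+\left(9y^4-\tfrac{77}4y^2+35\right)>0 .$$

A positive supersolution excludes negative eigenvalues. Hence $\pi/4<\theta_*\le\pi/3$.

**6.2 Stable pulses**

Suppose that a sequence of spikes with $k\to0$ and $\theta$ tending to a point of $(\theta_*,\pi]$ has unstable eigenvalues $\sigma$. We may take $\operatorname{Im}\sigma\ge0$.

Since $\int|U|\,d\eta=O(k)$, equation (9) gives $T\to1$ whenever $k\max|r_j|\to0$. The $r_j$ are bounded away from the points $\sigma=0$ and $\sigma=is$, including at infinity. Near $is$ they are $O(1/|\kappa|)$. Near $0$ they are $O(|\sigma|^{-1/3})$ if $|\sigma|/k^3\to\infty$. After passing to a subsequence, only two cases remain.

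*Case 1: $\sigma\to is$ and $\kappa=k\lambda$ with $\lambda$ bounded.* Since $r_{1,2}=\mp\beta/2\kappa-r_3/2$, the rescaled kernel $kg(\zeta/k)$ tends to $-(1-e^{-2\lambda\zeta})/6\lambda$ and is bounded by $C(1+\zeta)$. As $W_\theta$ decays exponentially, the iteration series of (9) converges uniformly, and

$$2\lambda T\to D_\theta(\lambda). \tag{26}$$

This limit has no zeros for $\theta>\theta_*$, a contradiction.

*Case 2: $\sigma=k^3\Sigma$ with $\Sigma$ bounded.* The limiting equation in $\zeta=k\eta$ is $(v''-v+W_\theta v)'=\Sigma v$. For $\operatorname{Re}\Sigma\ge0$ the equation $z^3-z=\Sigma$ has exactly one root with $\operatorname{Re}z>0$. The rescaled kernels in (9) therefore converge boundedly near any compact subset of this half-plane, and $T$ converges uniformly there. Substitution shows that the limiting Jost solution is proportional to

$$\frac{d}{d\zeta}\left[e^{z\zeta}\left(z^2+1+2\,\frac{\cos\theta-z\sinh\zeta}{\cosh\zeta-\cos\theta}\right)\right].$$

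Thus $T\to(z-1)^2/(z+1)^2$, the function known for the KdV and mKdV solitons [13]. Its only zero is a double zero at $\Sigma=0$.

But $T$ itself has a double zero at $\sigma=0$. There $J$ is proportional to $(F',0)$, so $T(0)=0$. The $\sigma$-derivative of (6) at this solution is solved by $(\alpha\,\partial_\alpha F,-\alpha F)$. Hence $\partial_\sigma J$ is a combination of these two decaying pairs, and $T'(0)=0$. Hurwitz's theorem leaves room for no further zero, which is again a contradiction.

**6.3 Unstable pulses**

Fix $\theta<\theta_*$. Let $-\lambda_0^2$ be the lowest eigenvalue of $\mathcal H_\theta$, with even eigenfunction $\Psi$. For $\lambda=\kappa/k$ near $\lambda_0$ we have $\operatorname{Re}p_{1,2}=\pm k\operatorname{Re}\lambda+O(k^2)$ and $\operatorname{Re}p_3=O(k^2)$. So $T$ is analytic, and (26) holds, in a full complex neighborhood of $\lambda_0$.

For $0<k<k_1$, therefore, $T$ has a simple zero $\lambda(k)$ that tends to $\lambda_0$ as $k\to0$. By (9) and the implicit function theorem, the corresponding $\gamma(k)=\operatorname{Re}\sigma$ is real-analytic in $k$.

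We first show that $\gamma\ge0$. When $T=0$, equations (8) read

$$a_1=r_1\int_\eta^\infty e^{p_1(\eta-\eta')}Uv\,d\eta',\qquad a_j=-r_j\int_{-\infty}^\eta e^{p_j(\eta-\eta')}Uv\,d\eta'\quad(j=2,3).$$

Here $r_{1,2}=O(1/k)$, $r_3=O(1)$ and $|U|\le Ck^2e^{-k|\eta|}$. Start from the bound $|v|\le C|e^{p_1\eta}|$. Each substitution lowers the growth exponent at $+\infty$ by $k/2$, until $|v|\le Ce^{k\eta/2}$ there. One more substitution gives, uniformly in $k$ and for some $c>0$,

$$a_{1,2}=O(e^{-ck|\eta|}),\qquad a_3=\hat a\,e^{p_3\eta}\,\mathbf 1_{\eta>0}+O(ke^{-ck|\eta|}),\qquad \hat a=O(k).$$

Integrate (11) for $J$, and subtract on $\eta>0$ the same identity for the free wave $v=\hat ae^{p_3\eta}$. The terms at infinity cancel, and the flux of the free wave at $\eta=0$ remains. To leading order $|v|=|\Psi(k\eta)|$, $w=3v$ and $w'=i\sqrt3\,w$. Dominated convergence then gives

$$\left(\frac{81}{16s}+o(1)\right)|\hat a|^2=\frac{2\gamma}{k|\sigma|^2}\left(9\sqrt3\int\Psi^2d\zeta+o(1)\right). \tag{27}$$

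So $\gamma\ge0$ for small $k$. If $\gamma=0$, then $J$ decays at both ends, and $J^*$ is a multiple of $J$.

Suppose that $\gamma$ vanishes identically. Shift $\eta\to\eta+i(\theta/k-1)$, which puts the nearest pole of $U$ at $\eta=i$. The shift commutes with $*$. It takes $J$ to a multiple of the Jost solution of the shifted potential, since (9) holds on every horizontal line in $|\operatorname{Im}\eta|<\theta/k$. By (4), the shifted potential satisfies (a)–(c) with $j=1$, $l=1$, $\varepsilon=k$ and $W(\zeta)=W_\theta(\zeta+i\theta)$.

The solution of (16) is now a multiple of $\Psi(\zeta+i\theta)$. The eigenfunction $\Psi$ is real on the imaginary segment below its pole, so both coefficients $\Psi_\pm$ are nonzero. Every phase $e^{i\varphi}$ is a limit of $k^{i\nu}$ along some sequence $k\to0$. By Lemma 1, each of the solutions $e^{i\varphi}\Psi_+Y_++e^{-i\varphi}\Psi_-Y_-$ is then proportional to its image under $*$. They span $V$, so $V^*=V$, contrary to Lemma 2.

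Hence the zeros of $\gamma$ are isolated. Together with subsection 6.2 this proves:

**Theorem 2.** *There is a critical shape $\theta_*$, with $\pi/4<\theta_*\le\pi/3$, such that:*

*(i) For each $\theta_1>\theta_*$ there is $k_1>0$ for which all spikes with $\theta\ge\theta_1$ and $0<k<k_1$ are spectrally stable. This includes every bright spike with $k$ below a constant independent of the background.*

*(ii) For each $\theta<\theta_*$ there is $k_1>0$ for which the dark spike of shape $\theta$ is unstable for all $k\in(0,k_1)$ outside a discrete subset.*

For dark spikes the boundary is the ray $k/b=2\tan\theta_*$, and $2<2\tan\theta_*\le2\sqrt3$.

## 7. NONLINEAR INSTABILITY

In the propagation problem one prescribes the field $u$ at an initial $t$ and requires the medium to be at rest as $x\to-\infty$. We take $u,f,f_x=O(x^{-2})$ there, locally uniformly in $t$. The difference $(\Delta u,\Delta f)$ of two such solutions satisfies

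$$\partial_t(\Delta u)^2+\partial_x\left[(\Delta f_x)^2+(\Delta f)^2\right]=-2\,\mathcal U\,\Delta f\,\Delta f_x,$$

where $\mathcal U$ is locally bounded and is $O(x^{-2})$ at $-\infty$. Integrating in $t$ and applying Gronwall's inequality in $x$ shows that the solution for $x\le x_0$ is determined by the data for $x\le x_0$.

Suppose that the pulse has unstable eigenvalues. Their real parts are bounded, since $T\to1$ as $\operatorname{Re}\sigma\to\infty$. Choose one, $\sigma$, whose real part $2a$ exceeds half the supremum. Normalize its eigenfunction by $w(x_0)=1$ at some point $x_0$. As in Grenier's method [17] we expand in powers of the growing mode, although here the series converges:

$$f-F=\sum_{m+n\ge1}\delta^{m+n}e^{\sigma_{mn}t/\alpha}v_{mn}(\eta),\qquad \alpha f-u=\sum_{m+n\ge1}\delta^{m+n}e^{\sigma_{mn}t/\alpha}w_{mn}(\eta). \tag{28}$$

Here $\sigma_{mn}=m\sigma+n\bar\sigma$, and the first-order terms are the eigenfunction and its conjugate. For $N=m+n\ge2$, equations (2) require

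$$v_{mn}''=(k^2-U)v_{mn}-w_{mn}-S_{mn},\qquad w_{mn}=\alpha\sigma_{mn}(\sigma_{mn}-\partial_\eta)^{-1}v_{mn}. \tag{29}$$

The source $S_{mn}$ is the corresponding coefficient of $6(b+F)(f-F)^2+2(f-F)^3$, and it involves only lower orders.

We use the norms $\|v\|_N=\sup e^{-Na\eta}|v|$. In them both $\partial_\eta^{-1}$ and $(\sigma_{mn}-\partial_\eta)^{-1}$ have norm at most $1/Na$. Hence $\|w_{mn}\|_N\le(\alpha|\sigma|/a)\|v_{mn}\|_N$, and for large $N$ iteration solves (29) with a uniform bound.

For each of the finitely many other $N$, the problem with $U=0$ is invertible by (7), and $U$ is a relatively compact perturbation. A homogeneous solution would be a multiple of $J$ with $T(\sigma_{mn})=0$, which the choice of $\sigma$ excludes. Thus $\|v_{mn}\|_N\le C\|S_{mn}\|_N$ for all $N\ge2$.

The norms $\|v_{mn}\|_N$ are therefore majorized by the Taylor coefficients of the analytic solution of $\mathcal M=C(z_1+z_2+\mathcal M^2+\mathcal M^3)$, $\mathcal M(0,0)=0$. The terms of order $N$ in (28), and the derivatives of them that occur in (2), are bounded by $(C\delta e^{a(x+t/\alpha)})^N$. For a fixed small $\delta$ we obtain a real solution of (2) in the quadrant $t\le0$, $x\le x_0+1$, with

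$$|u-\alpha F|\le Ce^{a(x+t/\alpha)},\qquad (\alpha f-u)(0,x_0)=2\delta+O(\delta^2)\ne0 .$$

On $x\le x_0$ the field $u(0,\cdot)$ is neither zero nor a translate of $\alpha F$. Otherwise uniqueness for the oscillator equation would give $\alpha f=u$. It is therefore at a positive uniform distance from the set of all translates.

Finally, take $u-\alpha F$ at $t=-t_0$ and cut it off smoothly between $x_0$ and $x_0+1$. This perturbation is $O(e^{-at_0/\alpha})$ in $L^1\cap L^\infty$, and the cutoff does not change the solution for $x\le x_0$.

For $x>x_0$ the solution is obtained by iteration from its data on $t=-t_0$ and $x=x_0$. It exists up to $t=0$, because the conservation law $\partial_tu^2+\partial_x(f_x^2+f^2+4bf^3+f^4)=0$ bounds $\int u^2dx$ on bounded rectangles, and (2) then bounds $f$, $f_x$ and $u$. Moving the origin, we have:

**Theorem 3.** *Let the pulse have an unstable eigenvalue, as in Theorem 1 or Theorem 2(ii). Then there is $\delta_1>0$ such that input fields arbitrarily close to $\alpha F$ in $L^1\cap L^\infty$ reach, at some finite $t$,*

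$$\inf_{x_1}\,\sup_x\,|u(t,x)-\alpha F(x-x_1)|\ge\delta_1 .$$

## 8. CONCLUSION

Spikes of opposite polarity on a background have different stability properties. On every nonzero background, the algebraic soliton and the dark spikes close to it are spectrally and nonlinearly unstable. For weak fields the stability boundary is a single value of $k/b$, fixed by the appearance of a bound state of $\mathcal H_\theta$. The same statements hold for the quadratic-cubic medium of [2].

These results are compatible with the simulations of [1]. The steady pulses launched there on a background have $k/b>5$, which is on the stable side of the weak-field boundary.

We have not decided the stability of spikes whose $k$ is not small, nor the nonlinear stability of the spectrally stable ones. We also give no lower bound for the growth rates, and we do not determine whether the exceptional set in Theorem 2(ii) is empty.
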